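\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dual}[2]{\langle#1,#2\rangle}

\title{Exact Convergence Orders of Continuous Galerkin Schemes for
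Differential-Algebraic Equations with Nonlinear Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the convergence orders of the variationally consistent continuous
Galerkin schemes of Altmann and Herzog for semi-explicit differential-algebraic
equations of index~2 with arbitrary smooth constraints. For linear constraints
with a constant matrix, the scheme of degree~$r$ is known to converge with
order~$r+1$. We prove that this extends to general constraints if and only if
$r\ge2$ and the constraint is enforced in the Radau points. With equispaced or
Gauss--Lobatto points, the order is exactly~2 for every $r\ge2$, even at the grid
points. These statements are instances of a formula for the exact orders of state
and multiplier, valid for every choice of constraint points that includes the end
of the time step. The formula also covers a variant with one additional point
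force. This variant is variationally consistent, has the same number of unknowns,
and with Gauss--Lobatto points attains order~$r+1$ uniformly and order~$2r$ at the
grid points.
\end{abstract}

\noindent\textbf{AMS subject classifications.} 65L80, 65L60

%=============================================================================
\section{Introduction}
%=============================================================================
This article is concerned with time stepping methods for the semi-explicit
differential-algebraic equation (DAE) of index~2
\begin{subequations}\label{eq:DAE}
\begin{align}
  \dot x &= f(x,t)-g_x(x,t)^\tp\lambda, \label{eq:DAE:a}\\
  0 &= g(x,t), \label{eq:DAE:b}
\end{align}
\end{subequations}
where $x(t)\in\R^n$, $\lambda(t)\in\R^m$, and $x(0)=x_0$. Gradient flows on
manifolds are of this type, and so are spatially discretized evolution equations
with side conditions. Some side conditions, such as incompressibility, are linear.
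Others, such as a unit-length requirement or a nonlinear transmission condition,
are not.

The theory of Runge--Kutta methods for \eqref{eq:DAE} is well
developed~\cite{HLR89,HW96}. In particular, a collocation method whose last point
is the end of the step has, at the grid points, the order of its quadrature
rule~\cite[Sect.~VII.4]{HW96}. Jay established superconvergence for Lobatto
methods~\cite{Jay93,Jay03} and for suitably modified Gauss methods~\cite{Jay06}.
Galerkin methods in time have been analyzed for linear constraints
in~\cite{VR19,ABMS25}. Continuous Galerkin (cG) methods with algebraic variables
that are discontinuous in time, combined with general quadrature rules, are
implemented in~\cite{ABFKM26}.

Altmann and Herzog~\cite{AH22} introduced a family of cG schemes in which the state
is a piecewise polynomial of degree~$r$ and the constraint is enforced in $r$
points per step. The constraint force is obtained by differentiating the discrete
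constraint, a principle they call \emph{variational consistency}. It is therefore a
sum of point forces. Their convergence theorem~\cite[Sect.~3.2]{AH22} assumes that
$g_x$ is a constant matrix. It gives order~$r+1$ for the state in the maximum norm
and for the multiplier in a dual norm on each step. For a nonlinear constraint they
report reduced rates in an experiment. We are not aware of an error estimate for
these schemes when $g_x$ is not constant.

In this paper, we remove the assumption on $g_x$ and find the exact orders. Let
$\sigma$ and $\tau$ be the orders of the interpolatory quadrature rules based on
the points that carry the forces and on the points in which $f$ is evaluated,
respectively. Set
\begin{equation}\label{eq:orders}
  d=\min\{r,\ \sigma-r+1\},\qquad
  \delta=\max\{0,\ r-1-d\},\qquad
  p=\min\{\sigma,\tau\}-\delta .
\end{equation}
Theorem~\ref{thm:main} states that the state converges with order $p$ at the grid
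points and with order $\min\{d+1,p\}$ uniformly. The multiplier converges with
order $p+1$ in the dual norm, and a polynomial representative of it converges
uniformly with order~$d$. Theorem~\ref{thm:sharp} shows that none of these four
orders can be improved, for any $r$ and any admissible choice of points.

It follows that the theorem of~\cite{AH22} does not extend to nonlinear constraints
for the equispaced and Gauss--Lobatto points used there. For these points, the order
is~2 for every $r\ge2$. The theorem does extend for Radau points with $r\ge 2$, and
for no others. To obtain order $2r$, we add a point force at the left end of the
step. This \emph{augmented} scheme is described together with the original one in
Section~\ref{sec:schemes}. If Gauss--Lobatto points are used throughout, it is a cG
method with Lobatto quadrature in the sense of~\cite{ABFKM26} and a close relative
of the methods in~\cite{Jay93,Jay03}, for which order $2r$ is known. Here it appears
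as the extreme case of~\eqref{eq:orders}.

The error analysis in Section~\ref{sec:error} follows the pattern of the classical
superconvergence proof for collocation methods~\cite{HW96} and uses a dual problem,
as is customary for cG methods~\cite{EF94}. The new feature is that the derivatives
of the discrete state need not be bounded. They can grow like $\Delta^{-\delta}$ on
a step of length $\Delta$, and this causes the loss of $\delta$ orders
in~\eqref{eq:orders}. The lower bounds are proved in Section~\ref{sec:lower} by
means of explicit test problems.

%=============================================================================
\section{Continuous Galerkin Schemes with Point Forces}\label{sec:schemes}
%=============================================================================
We write $G=g_x$ and work throughout under the following hypothesis.

\begin{assumption}\label{ass:standing}
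The functions $f$ and $g$ are of class $C^\infty$ on an open set
$\Omega\subset\R^n\times\R$, on which $G$ has rank~$m$. Problem~\eqref{eq:DAE} with
$x(0)=x_0$ has a solution $(x,\lambda)$ on $[0,T]$, and the graph of $x$ lies
in~$\Omega$.
\end{assumption}

Define smooth functions on $\Omega$ by
\begin{equation}\label{eq:ODE}
  \lambda^\sharp=(GG^\tp)^{-1}(Gf+g_t),\qquad F=f-G^\tp\lambda^\sharp .
\end{equation}
Differentiation of \eqref{eq:DAE:b} shows that the solutions of \eqref{eq:DAE} are
precisely the solutions of $\dot x=F(x,t)$ with consistent initial value, together
with $\lambda=\lambda^\sharp(x,t)$.

Let $0=T_0<\dots<T_N=T$ be an arbitrary partition, and put
$I_\ell=[T_{\ell-1},T_\ell]$, $\Delta_\ell=T_\ell-T_{\ell-1}$, and
$h=\max_\ell\Delta_\ell$. We describe one step on an interval $I=[a,b]$ of
length~$\Delta$, starting from a value $\xi$ with $g(\xi,a)=0$. The polynomials of
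degree at most $k$ are denoted by $\cP_k$. We write $\norm{\cdot}_k$ for the norm of
$C^k(I)$ and $\norm{\cdot}=\norm{\cdot}_0$. For a function $X$ on $I$, the symbol
$f(X)$ means $t\mapsto f(X(t),t)$, and similarly for $g$ and $G$.

\subsection{Discretization and Variational Consistency}
Fix $r\ge1$, pairwise distinct numbers $\theta_0,\dots,\theta_r\in[0,1]$, and
numbers $0=c_0<c_1<\dots<c_r=1$. They define the \emph{Lagrange points}
$t_j=a+\theta_j\Delta$ and the \emph{constraint points} $s_k=a+c_k\Delta$. The
forces act in the points $s_k$ with $k\in\cS$, where
\[
  \cS=\{1,\dots,r\}\quad\text{(\emph{standard scheme})}
  \qquad\text{or}\qquad
  \cS=\{0,\dots,r\}\quad\text{(\emph{augmented scheme})}.
\]
Let $\Pi$ denote polynomial interpolation in $t_0,\dots,t_r$. Let $J$ denote
polynomial interpolation in the points $s_k$, $k\in\cS$, with Lagrange basis
$\chi_k$. The discrete multiplier is a functional $\Lambda$, which we parametrize
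by a polynomial $L\in\cP_{r-1}(I;\R^m)$:
\begin{equation}\label{eq:Lambda}
  \dual{\Lambda}{\varphi}
  =\int_I L\cdot J\varphi\dt
  =\sum_{k\in\cS}\lambda_k\cdot\varphi(s_k),
  \qquad \lambda_k=\int_I L\,\chi_k\dt .
\end{equation}
One step consists in finding $X\in\cP_r(I;\R^n)$ with $X(a)=\xi$ and
$L\in\cP_{r-1}(I;\R^m)$ such that
\begin{subequations}\label{eq:scheme}
\begin{align}
  \int_I\big(\dot X-\Pi f(X)\big)\cdot v\dt+\int_I L\cdot J\big(G(X)v\big)\dt&=0
  &&\text{for all }v\in\cP_{r-1}(I;\R^n),\label{eq:scheme:a}\\
  g(X(s_k),s_k)&=0&&\text{for }k=1,\dots,r.\label{eq:scheme:b}
\end{align}
\end{subequations}
Since $s_r=b$, the value $X(b)$ is consistent and starts the next step.

In the standard case, the map $L\mapsto(\lambda_1,\dots,\lambda_r)$ is bijective,
and \eqref{eq:scheme} is the general scheme of~\cite[Sect.~2.2]{AH22} with $s_r=b$.
The convergence theorem in~\cite{AH22} concerns the choice $t_k=s_k$.

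In the augmented case, let $P_r$ be the Legendre polynomial of degree $r$ on $I$.
The coefficients in \eqref{eq:Lambda} then satisfy
$\sum_{k=0}^r\lambda_kP_r(s_k)=0$. Since $P_r(a)\ne0$, this determines the
additional coefficient $\lambda_0$ from the others. Both schemes have $r(n+m)$
unknowns.

Both schemes are variationally consistent. Indeed, the second term in
\eqref{eq:scheme:a} is the derivative of $X\mapsto\dual{\Lambda}{g(X)}$ in the
direction $v$. Moreover, \eqref{eq:scheme:b} is equivalent to
$\dual{\Lambda}{g(X)}=0$ for all $L$, that is, to the orthogonality of $Jg(X)$ to
$\cP_{r-1}$. This is clear in the standard case. In the augmented case,
orthogonality makes $Jg(X)$ a multiple of $P_r$, and this multiple is zero because
$g(\xi,a)=0$.

\subsection{Orders of the Point Sets and Examples}
The \emph{order} of a finite subset of $[0,1]$ is the largest integer $k$ such that
the associated interpolatory quadrature rule is exact on $\cP_{k-1}$. Let $\tau$ be
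the order of $\{\theta_0,\dots,\theta_r\}$, let $\sigma$ be the order of
$\{c_k:k\in\cS\}$, and put $\rho=\min\{\sigma,\tau\}$. We have $\tau\ge r+1$ and
\[
  r\le\sigma\le2r-1\quad\text{(standard)},\qquad
  r+1\le\sigma\le2r\quad\text{(augmented)}.
\]
The upper bounds are attained exactly by the right Radau points and the
Gauss--Lobatto points, respectively. A set of $r+1$ equispaced points including $0$
and $1$ has order $r+1$ for odd $r$ and $r+2$ for even $r$.

The numbers $d$, $\delta$, and $p=\rho-\delta$ are given by \eqref{eq:orders}. They
satisfy $\sigma-\delta=\min\{\sigma,2d\}$ and $\tau-\delta\ge\min\{r+1,d+2\}$. Hence
\begin{equation}\label{eq:facts}
  1\le d\le p\le 2d\le d+r,
\end{equation}
and $p\ge d+1$ except when $\sigma=1$. We also need
\begin{equation}\label{eq:omega}
  q=|\cS|,\qquad \kappa=\sigma-q,\qquad
  \omega(s)=\prod_{k\in\cS}(s-c_k),\qquad
  \gamma=\int_0^1s^\kappa\omega(s)\ds .
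\end{equation}
Here $0\le\kappa\le r-1$, and $\gamma\neq0$ by the maximality of $\sigma$.

The standard scheme does not use the point $c_0$. For the usual symmetric point
sets, this reduces $\sigma$ to its smallest possible value.

\begin{lemma}\label{lem:sigma}
If $c_0,\dots,c_r$ are the equispaced or the Gauss--Lobatto points, then the
standard scheme has $\sigma=r$.
\end{lemma}
\begin{proof}
We have to show that $\int_0^1\omega\ds\ne0$. The Gauss--Lobatto rule has positive
weights and is exact for $\omega$, which vanishes at all its nodes except $0$. This
settles the Gauss--Lobatto case, and in particular the case $r=1$.

For equispaced points and $r\ge2$, consider $\varpi(s)=(s-1)\cdots(s-r)$ on $[0,r]$
and put $m_i=\int_i^{i+1}|\varpi|\ds$. The identity
$|\varpi(s+1)|=|\varpi(s)|\,s/(r-s)$ gives $(r-1)m_1<m_0$, and $m_{i+1}\le m_i$
whenever $i+1\le r/2$. By symmetry, $m_i=m_{r-i}$ for $1\le i\le r-1$. Therefore
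$m_1+\dots+m_{r-1}\le(r-1)m_1<m_0$. Since $\varpi$ has one sign on $(0,1)$, its
integral over $[0,r]$ is not zero.
\end{proof}

\subsection{Solvability}
Choose $\varepsilon_0>0$ so small that the closed tube of radius $\varepsilon_0$
around the graph of $x$ lies in $\Omega$. Consider the compact set
\[
  \cK=\{(\xi,a):\ 0\le a\le T,\ |\xi-x(a)|\le\varepsilon_0,\ g(\xi,a)=0\}
\]
and fix any $R>1+\max_\cK(|F|+|\lambda^\sharp|)$. From now on, the constants $C$
and those hidden in $\cO(\cdot)$ may depend on $f$, $g$, $\cK$, $R$, $r$, and the
numbers $\theta_j$, $c_k$. They do not depend on $\Delta$, on $(\xi,a)\in\cK$, or on
the partition.

\begin{lemma}\label{lem:solve}
There is $\Delta_0>0$ such that for $(\xi,a)\in\cK$ and $0<\Delta\le\Delta_0$,
system \eqref{eq:scheme} has exactly one solution with
$\norm{\dot X}+\norm{L}\le R$. The value $X(b)$ is the restriction of a smooth
function of $(\Delta,\xi,a)$ defined near $\{0\}\times\cK$.

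Let $(\tilde X,\tilde L)$ be another pair of polynomials of the same degrees that
satisfies the same bound, the initial condition, and \eqref{eq:scheme:b}. If its
residual in \eqref{eq:scheme:a} is at most $\varepsilon\Delta\norm{v}$ for all $v$,
then
\begin{equation}\label{eq:stab}
  \Delta^{-1}\norm{X-\tilde X}+\norm{\dot X-\dot{\tilde X}}+\norm{L-\tilde L}
  \le C\varepsilon .
\end{equation}
\end{lemma}
\begin{proof}
Write $X(a+\Delta s)=\xi+\Delta H(s)$ and $\hat L(s)=L(a+\Delta s)$. The unknown is
the pair $U=(H',\hat L)$ of polynomials of degree at most $r-1$ on $[0,1]$. Divide
both equations in \eqref{eq:scheme} by $\Delta$. Since $g(\xi,a)=0$, the second one
becomes
\[
  \int_0^1\big[G\,H(c_k)+c_k\,g_t\big]\,\mathrm{d}\vartheta=0,
\]
with $G$ and $g_t$ evaluated at
$(\xi+\vartheta\Delta H(c_k),\,a+\vartheta\Delta c_k)$. We obtain a square system
$\Phi(U;\Delta,\xi,a)=0$. The function $\Phi$ is smooth for $\norm U\le R$, for
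$(\xi,a)$ near $\cK$, and for $\Delta$ near $0$.

At $\Delta=0$, the system is affine and equivalent to
\[
  H'-f+G^\tp\hat L=0,\qquad GH(c_k)+c_kg_t=0\quad(k=1,\dots,r),
\]
with $f$, $G$, $g_t$ evaluated at $(\xi,a)$. The polynomial $GH(s)+sg_t$ has degree
at most $r$ and vanishes at $s=0$. So the second group of equations means
$GH'+g_t=0$, and the only solution is the constant pair
$U_0=(F,\lambda^\sharp)(\xi,a)$. Thus $\Phi(U;0,\xi,a)=\mathcal A(U-U_0)$ with an
invertible $\mathcal A=\mathcal A(\xi,a)$, whose inverse is bounded on $\cK$.

On the ball $\norm U\le R$, the map $U\mapsto U-\mathcal A^{-1}\Phi(U;\Delta,\xi,a)$
differs from the constant $U_0$ by $\cO(\Delta)$ in the $C^1$ norm. For small
$\Delta$, it maps the ball into itself with Lipschitz constant at most $1/2$. This
gives a unique zero $U$ of $\Phi$ and the bound
$\norm{U-\tilde U}\le2\norm{\mathcal A^{-1}\Phi(\tilde U;\Delta,\xi,a)}$ for
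$\tilde U$ in the ball, which implies \eqref{eq:stab}. Smoothness follows from the
implicit function theorem.
\end{proof}

By the solution of a step, we always mean the one in Lemma~\ref{lem:solve}.

%=============================================================================
\section{Error Analysis}\label{sec:error}
%=============================================================================
We first analyze one step with $(\xi,a)\in\cK$ and small $\Delta$. Let $(u,\mu)$ be
the exact solution of \eqref{eq:DAE} on $I$ with $u(a)=\xi$. By \eqref{eq:ODE}, each
of its derivatives is bounded uniformly with respect to $(\xi,a)$. We set
\[
  E=X-u,\qquad e=L-\mu .
\]
In Sections~\ref{sec:interior} and~\ref{sec:end}, the functions $G$, $f_x$, and
$g_{xx}$ without argument are evaluated along $u$. We identify $\mu$ with the
functional $\varphi\mapsto\int_I\mu\cdot\varphi\dt$ and use the dual norm
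\[
  \norm{\mu-\Lambda}_{*,I}
  =\sup\big\{|\dual{\mu-\Lambda}{\varphi}|:\ \norm{\varphi}_{\rho+1}\le1\big\}.
\]

\subsection{Estimates in the Interior of a Step}\label{sec:interior}
Both $\cI=\Pi$ and $\cI=J$ satisfy $\norm{\cI z}\le C\norm z$ and
$\norm{z-\cI z}\le C\Delta^r\norm z_r$. Integrals of interpolation errors can be of
higher order.

\begin{lemma}\label{lem:quad}
Let $\cI=\Pi$ and $r\le k\le\tau$, or let $\cI=J$ and $r\le k\le\sigma$. Then all
$y,z\in C^k(I)$ satisfy
\begin{align}
  \Big|\int_Iz\dt\Big|&\le\Delta\norm{\cI z}+C\Delta^{k+1}\norm z_k,
  \label{eq:quad1}\\
  \Big|\int_Iy\cdot(z-\cI z)\dt\Big|&\le C\Delta^{k+1}\norm y_k\norm z_k .
  \label{eq:quad2}
\end{align}
\end{lemma}
\begin{proof}
The functional $z\mapsto\int_I(z-\cI z)\dt$ vanishes on $\cP_{k-1}$. Subtracting a
Taylor polynomial from $z$ gives \eqref{eq:quad1}. The Newton form of $\cI z$
involves divided differences of order at most $r$, so
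$\norm{\cI z}_k\le C\norm z_r$. Now apply \eqref{eq:quad1} to the function
$y\cdot(z-\cI z)$, whose interpolant is zero.
\end{proof}

\begin{lemma}\label{lem:stage}
We have
\[
  \norm E\le C\Delta^{d+1},\qquad
  \norm{\dot E}+\norm e\le C\Delta^d,\qquad
  \norm E_\rho\le C\Delta^{-\delta}.
\]
\end{lemma}
\begin{proof}
Let $\tilde X$ interpolate $u$ in $s_0,\dots,s_r$, and let $\tilde L$ be the Taylor
polynomial of $\mu$ of degree $r-1$ at $a$. Then
\[
  \Delta^{-1}\norm{\tilde X-u}+\norm{\dot{\tilde X}-\dot u}+\norm{\tilde L-\mu}
  \le C\Delta^r,\qquad\norm{\tilde X}_\rho\le C .
\]
For small $\Delta$, this pair is admissible in Lemma~\ref{lem:solve}. Since
$\dot u-f(u)=-G^\tp\mu$, its residual in \eqref{eq:scheme:a} equals
\begin{equation}\label{eq:defect}
  \int_I\mu\cdot(J-\id)(Gv)\dt+\cO(\Delta^{r+1})\norm v .
\end{equation}
The inverse inequality on $\cP_{r-1}$ gives
$\norm v_\sigma\le C\Delta^{1-r}\norm v$. By \eqref{eq:quad2} with $k=\sigma$, the
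integral in \eqref{eq:defect} is therefore $\cO(\Delta^{\sigma-r+2})\norm v$. Hence
\eqref{eq:stab} holds with $\varepsilon=C\Delta^d$, and the first two estimates
follow. Finally, $X-\tilde X$ has degree at most $r$, so
\[
  \norm{X-\tilde X}_\rho\le C\Delta^{-r}\norm{X-\tilde X}
  \le C\Delta^{d+1-r}\le C\Delta^{-\delta}.
\]
This gives the third estimate.
\end{proof}

\subsection{Estimates at the End of a Step}\label{sec:end}
The next lemma shows that $(E,e)$ satisfies the linearized DAE to high order in a
weak sense. Put $A=f_x-\sum_{i=1}^m\mu_i\,(g_i)_{xx}$.

\begin{lemma}\label{lem:weak}
All $\psi\in C^\rho(I;\R^n)$ and $\eta\in C^\rho(I;\R^m)$ satisfy
\begin{align}
  \Big|\int_I\big(\dot E-AE+G^\tp e\big)\cdot\psi\dt\Big|
  &\le C\Delta^{p+1}\norm\psi_\rho,\label{eq:weak1}\\
  \Big|\int_I\eta\cdot GE\dt\Big|&\le C\Delta^{p+1}\norm\eta_\rho .\label{eq:weak2}
\end{align}
Moreover, $|(GE)(s_k)|\le C\Delta^{2d+2}$ for $k=0,\dots,r$.
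\end{lemma}
\begin{proof}
Assume $\norm\psi_\rho\le1$, and let $v$ be the Taylor polynomial of $\psi$ of degree
$r-1$ at $a$. Then $\norm v_\rho\le C$ and $\norm{\psi-v}\le C\Delta^r$. By
Lemma~\ref{lem:stage}, we have uniformly on $I$
\[
  f(X)=f(u)+f_xE+\cO(\Delta^{2d+2}),\qquad
  G(X)v=Gv+g_{xx}[E,v]+\cO(\Delta^{2d+2}).
\]
The explicit terms on the right are $\cO(\Delta^{-\delta})$ in the norm
$\norm\cdot_\rho$. We apply \eqref{eq:quad2} with $k=\rho$ to these terms, and the
boundedness of $\Pi$ and $J$ in the maximum norm to the remainders. Since
$p=\rho-\delta\le2d$, this yields
\begin{align*}
  \int_I\Pi f(X)\cdot v\dt
  &=\int_I\big(f(u)+f_xE\big)\cdot v\dt+\cO(\Delta^{p+1}),\\
  \int_I\mu\cdot J\big(G(X)v\big)\dt
  &=\int_I\mu\cdot\big(Gv+g_{xx}[E,v]\big)\dt+\cO(\Delta^{p+1}).
\end{align*}
Further, $J(G(X)v)-Gv=\cO(\Delta^{d+1})+\cO(\Delta^r)=\cO(\Delta^d)$, so
\[
  \int_Ie\cdot J\big(G(X)v\big)\dt=\int_Ie\cdot Gv\dt+\cO(\Delta^{2d+1}).
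\]
Insert these three identities into \eqref{eq:scheme:a} with $L=\mu+e$, and subtract
\eqref{eq:DAE:a} for $(u,\mu)$. We obtain \eqref{eq:weak1} with $v$ in place of
$\psi$ in the integral. The expression in parentheses there is $\cO(\Delta^d)$.
Replacing $v$ by $\psi$ thus changes the integral by $\cO(\Delta^{d+r+1})$, which is
admissible by \eqref{eq:facts}.

At each $s_k$, we have $0=g(X)-g(u)=GE+\cO(|E|^2)$. This proves the last assertion.
Estimate \eqref{eq:weak2} then follows from \eqref{eq:quad1} with $\cI=J$,
$k=\rho$, and $z=\eta\cdot GE$.
\end{proof}

\begin{proposition}\label{prop:local}
We have $|E(b)|+\norm{\mu-\Lambda}_{*,I}\le C\Delta^{p+1}$.
\end{proposition}
\begin{proof}
Let $\zeta\in\R^n$ and $\varphi\in C^{\rho+1}(I;\R^m)$ satisfy
$\varphi(b)=G(b)\zeta$. Define $\psi$ and $\eta$ by the linear terminal value problem
\[
  \dot\psi=-A^\tp\psi+G^\tp\eta,\qquad
  \eta=(GG^\tp)^{-1}\big(\dot\varphi-\dot G\psi+GA^\tp\psi\big),\qquad
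  \psi(b)=\zeta .
\]
Its coefficients have uniformly bounded derivatives, so
$\norm\psi_\rho+\norm\eta_\rho\le C(|\zeta|+\norm\varphi_{\rho+1})$. By construction,
$\frac{\mathrm d}{\mathrm dt}(G\psi)=\dot\varphi$, and hence $G\psi=\varphi$ on $I$.
Integration by parts and $E(a)=0$ give
\[
  \int_I\big(\dot E-AE+G^\tp e\big)\cdot\psi\dt
  =E(b)\cdot\zeta-\int_I\eta\cdot GE\dt+\int_Ie\cdot\varphi\dt .
\]
Lemma~\ref{lem:weak} now implies
\begin{equation}\label{eq:duality}
  \Big|E(b)\cdot\zeta+\int_Ie\cdot\varphi\dt\Big|
  \le C\Delta^{p+1}\big(|\zeta|+\norm\varphi_{\rho+1}\big).
\end{equation}

The choice $\varphi=0$, $\zeta\in\ker G(b)$ shows that the orthogonal projection of
$E(b)$ onto $\ker G(b)$ is $\cO(\Delta^{p+1})$. The complementary component is
$\cO(\Delta^{2d+2})$ by the last assertion of Lemma~\ref{lem:weak}, because $s_r=b$.
This proves the bound for $E(b)$.

Given $\varphi$ with $\norm\varphi_{\rho+1}\le1$, choose
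$\zeta=\big(G^\tp(GG^\tp)^{-1}\varphi\big)(b)$. Then \eqref{eq:duality} gives
$\int_Ie\cdot\varphi\dt=\cO(\Delta^{p+1})$. In the decomposition
\[
  \dual{\Lambda-\mu}{\varphi}
  =\int_Ie\cdot\varphi\dt+\int_Ie\cdot(J\varphi-\varphi)\dt
   +\int_I\mu\cdot(J\varphi-\varphi)\dt,
\]
the second term is $\cO(\Delta^{d+r+1})$, and the third is $\cO(\Delta^{\rho+1})$ by
\eqref{eq:quad2}. This completes the proof.
\end{proof}

\subsection{Convergence Results for Nonlinear Constraints}
We can now state the main result.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:standing} hold, and consider the standard or the augmented
scheme, with $d$ and $p$ as in \eqref{eq:orders}. There are $h_0,C>0$ such that on
every partition with $h\le h_0$, the scheme with $X(0)=x_0$ is well-defined and
satisfies
\begin{subequations}\label{eq:main}
\begin{align}
  \max_{t\in[0,T]}|x(t)-X(t)|&\le C\,h^{\min\{d+1,p\}},\label{eq:main:a}\\
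  \max_\ell|x(T_\ell)-X(T_\ell)|&\le C\,h^p,\label{eq:main:b}\\
  \max_\ell\norm{\lambda-L}_{C^0(I_\ell)}&\le C\,h^d,\label{eq:main:c}\\
  \norm{\lambda-\Lambda}_{*,I_\ell}&\le C\,\Delta_\ell\,h^p
  \qquad(\ell=1,\dots,N).\label{eq:main:d}
\end{align}
\end{subequations}
\end{theorem}
\begin{proof}
Put $\varepsilon_\ell'=|x(T_\ell)-X(T_\ell)|$. Suppose that the scheme is defined up
to $T_{\ell-1}$ and that $(X(T_{\ell-1}),T_{\ell-1})\in\cK$. Then
Lemma~\ref{lem:solve} defines the next step. Let $(u_\ell,\mu_\ell)$ be the exact
solution on $I_\ell$ with $u_\ell(T_{\ell-1})=X(T_{\ell-1})$. Both $u_\ell$ and $x$
solve the ODE with right-hand side $F$, so
\begin{equation}\label{eq:flow}
  |u_\ell-x|\le(1+C\Delta_\ell)\,\varepsilon_{\ell-1}',\qquad
  |\mu_\ell-\lambda|\le C\varepsilon_{\ell-1}'\qquad\text{on }I_\ell .
\end{equation}
Proposition~\ref{prop:local} yields
$\varepsilon_\ell'\le(1+C\Delta_\ell)\varepsilon_{\ell-1}'+C\Delta_\ell^{p+1}$. By
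the discrete Gronwall inequality, $\varepsilon_\ell'\le Ch^p$ with $C$ independent of
$\ell$. For small $h$, this and \eqref{eq:scheme:b} imply
$(X(T_\ell),T_\ell)\in\cK$. Induction proves well-definedness and \eqref{eq:main:b}.

Both differences in \eqref{eq:flow} are thus $\cO(h^p)$. Together with
Lemma~\ref{lem:stage} and $d\le p$, this gives \eqref{eq:main:a} and
\eqref{eq:main:c}. Together with Proposition~\ref{prop:local}, it gives
\eqref{eq:main:d}.
\end{proof}

The orders in \eqref{eq:main} are exact by Theorem~\ref{thm:sharp} below.
Table~\ref{tab:orders} lists them for the usual point sets, using
Lemma~\ref{lem:sigma}.

\begin{table}[ht]
\centering
\begin{tabular}{llcccc}
\toprule
scheme & points & $\sigma$ & $X$ uniformly & $X(T_\ell)$ & $L$ uniformly\\
\midrule
standard  & equispaced           & $r$    & $2$   & $2$    & $1$\\
standard  & Gauss--Lobatto       & $r$    & $2$   & $2$    & $1$\\
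standard  & right Radau          & $2r-1$ & $r+1$ & $2r-1$ & $r$\\
augmented & equispaced, $r$ odd  & $r+1$  & $3$   & $4$    & $2$\\
augmented & equispaced, $r$ even & $r+2$  & $\min\{r+1,4\}$ & $\min\{r+2,6\}$
          & $\min\{r,3\}$\\
augmented & Gauss--Lobatto       & $2r$   & $r+1$ & $2r$   & $r$\\
\bottomrule
\end{tabular}
\caption{Exact orders for general constraints with $t_k=s_k$ and $r\ge2$. The order
of $\Lambda$ in the dual norm is one higher than that of $X(T_\ell)$. For $r=1$, the
state converges with order $1$ in the standard scheme and with order $2$ in the
augmented scheme.}
\label{tab:orders}
\end{table}

\begin{corollary}\label{cor:iff}
For any choice of Lagrange points, the estimates
\[
  \max_{[0,T]}|x-X|=\cO(h^{r+1}),\qquad
  \max_\ell\norm{\lambda-\Lambda}_{*,I_\ell}=\cO(h^{r+1})
\]
hold for all problems satisfying Assumption~\ref{ass:standing} if and only if
$\sigma\ge\max\{2,\,2r-1\}$. For the standard scheme, this means that $r\ge2$ and
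that $c_1,\dots,c_r$ are the right Radau points.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:sharp}, the first estimate holds for all
problems if and only if $d=r$ and $p\ge r+1$. These conditions are equivalent to
$\sigma\ge2r-1$ and $\sigma\ne1$. The second estimate then follows from
\eqref{eq:main:d}.
\end{proof}

\begin{corollary}\label{cor:linear}
If $g_x$ is a constant matrix, then Theorem~\ref{thm:main} holds with $d=r$ and
$p=\min\{\sigma,\tau\}$. In \eqref{eq:main:a}--\eqref{eq:main:c}, one may then take
for $\sigma$ the order of $\{c_0,\dots,c_r\}$, for either scheme.
\end{corollary}
\begin{proof}
We have $J(Gv)=Gv$ for $v\in\cP_{r-1}$. So both schemes produce the same pair
$(X,L)$, and the integral in \eqref{eq:defect} vanishes. Lemma~\ref{lem:stage} thus
holds with $d=r$ and $\delta=0$. The subsequent proofs use only this lemma, the
relation $p=\rho-\delta$, and \eqref{eq:facts}, which remains valid because
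$r\le\rho\le2r$.
\end{proof}

\begin{remark}
For $t_k=s_k$, Corollary~\ref{cor:linear} recovers the orders of the convergence
theorem in~\cite{AH22}. At the grid points, it gives order $r+2$ for equispaced
points with even $r$ and order $2r$ for Gauss--Lobatto points. These are the rates
observed in~\cite[Sect.~4.1]{AH22}.
\end{remark}

%=============================================================================
\section{Test Problems and Lower Bounds}\label{sec:lower}
%=============================================================================
In this section, the degree, the points, and the variant of the scheme are fixed
but arbitrary. We use the notation \eqref{eq:omega} and put
$\nu=q-r+1\in\{1,2\}$. Note that $\kappa+\nu=\sigma-r+1$, which equals $d$ unless
$\sigma=2r$.

\subsection{A Family of Test Problems}
For the state $x=(y,z,w)\in\R^3$ with $x_0=0$, consider
\begin{equation}\label{eq:test}
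  g=z+t^\nu y+\alpha(y,t)\,w,\qquad
  f=\big(t^{\kappa+\nu},\ t^\kappa,\ \beta(y,t)\big).
\end{equation}
Written out, the differential equations are
\[
  \dot y=t^{\kappa+\nu}-(t^\nu+\alpha_yw)\lambda,\qquad
  \dot z=t^\kappa-\lambda,\qquad
  \dot w=\beta-\alpha\lambda .
\]
We choose $\alpha$ and $\beta$ according to the following four cases.
\begin{center}
\begin{tabular}{clccc}
\toprule
case & condition & $p$ & $\alpha$ & $\beta$\\
\midrule
(a) & $\delta=0$, $\tau\le\sigma$ & $\tau$       & $0$          & $t^\tau$\\
(b) & $\delta=0$, $\sigma<\tau$   & $\sigma$     & $t^q$        & $t^\sigma$\\
(c) & $\delta>0$, $\sigma\le\tau$ & $2d$         & $t^{\nu-1}y$ & $0$\\
(d) & $\delta>0$, $\tau<\sigma$   & $\tau-r+d+1$ & $0$          & $t^{\tau-r}y$\\
\bottomrule
\end{tabular}
\end{center}
In each case, and also for $\alpha=\beta=0$, the exact solution has $y=z=0$ and
$\lambda=t^\kappa$. Further, $w=0$ except in case~(a), where
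$w=t^{\tau+1}/(\tau+1)$.

We also use the \emph{pinned} problem, which has the additional constraint $w=0$
with a multiplier $\lambda'$. Its solution is $x=0$, $\lambda=t^\kappa$, and
$\lambda'=\beta(0,t)-\alpha(0,t)t^\kappa$. All these problems satisfy
Assumption~\ref{ass:standing}.

Consider the first step $I=[0,\Delta]$, and write $X=(Y,Z,W)$. Let $\Theta\in\cP_r$
be defined by $\Theta(0)=0$ and
\[
  \int_0^1\Theta'\,\hat v\ds=\operatorname{lc}(\hat v)
  \qquad\text{for all }\hat v\in\cP_{r-1},
\]
where $\operatorname{lc}(\hat v)$ is the coefficient of $s^{r-1}$. Then $\Theta'$ is
a nonzero multiple of the Legendre polynomial of degree $r-1$ on $[0,1]$. In
particular, the coefficient $n_r$ of $s^r$ in $\Theta$ is not zero. For $r\ge2$, we
have $\Theta(1)=0$, and integration by parts gives
\begin{equation}\label{eq:moments}
  \int_0^1s^i\,\Theta(s)\ds=0\qquad\text{for }0\le i\le r-3 .
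\end{equation}

\begin{lemma}\label{lem:Y}
If $\sigma\le2r-1$, then the problem \eqref{eq:test} and its pinned version satisfy
\begin{equation}\label{eq:Y}
  Y(\Delta s)=\gamma\,\Delta^{d+1}\Theta(s)+\cO(\Delta^{d+2})
  \qquad\text{uniformly for }s\in[0,1].
\end{equation}
\end{lemma}
\begin{proof}
Here $\kappa+\nu=d\le r$, so $\Pi t^{d}=t^{d}$. By Lemma~\ref{lem:stage}, we have
$L=t^\kappa+\cO(\Delta^d)$ and $\alpha_yW=\cO(\Delta^{d+1})$. For the latter, note
that $\alpha_y\ne0$ only in case~(c), where $w=0$. For $v(t)=\hat v(t/\Delta)$ with
$\hat v\in\cP_{r-1}$, the first component of \eqref{eq:scheme:a} gives
\begin{equation}\label{eq:Yeq}
\begin{aligned}
  \int_I\dot Yv\dt
  &=\int_It^\kappa(\id-J)(t^\nu v)\dt+\cO(\Delta^{d+2})\norm v\\
  &=\gamma\,\Delta^{d+1}\operatorname{lc}(\hat v)+\cO(\Delta^{d+2})\norm v .
\end{aligned}
\end{equation}
The second equality holds because $s^\nu\hat v$ has degree at most $q$, so that its
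interpolation error is $\operatorname{lc}(\hat v)\,\omega$. Since $Y(0)=0$, the claim
follows from the definition of $\Theta$.
\end{proof}

\subsection{Sharpness of the Convergence Orders}

\begin{theorem}\label{thm:sharp}
For every $r\ge1$, every choice of the numbers $\theta_j$ and $c_k$, and both
variants of the scheme, there are a problem \eqref{eq:DAE} with polynomials $f$ and
$g$ satisfying Assumption~\ref{ass:standing}, a time $T>0$, and a constant $c>0$ with
the following property. On all sufficiently fine uniform partitions, the left-hand
sides of \eqref{eq:main:a}--\eqref{eq:main:d}, the last one for $\ell=1$, are at
least
\[
  c\,h^{\min\{d+1,p\}},\qquad c\,h^p,\qquad c\,h^d,\qquad c\,h^{p+1},
\]
respectively.
\end{theorem}
\begin{proof}
The scheme decouples on direct sums of problems. It therefore suffices to find, for
each bound, one problem that works for all sufficiently small $T$.

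\emph{Step 1: the local error.} On $I=[0,\Delta]$, define
\[
  B=\int_I\Pi\beta(Y,\cdot)\dt-\int_IL\,J\alpha(Y,\cdot)\dt
    -\int_I\big(\beta(0,t)-\alpha(0,t)\,t^\kappa\big)\dt ,
\]
where $L$ belongs to the constraint $g$ in \eqref{eq:test}. Test the third component
of \eqref{eq:scheme:a} with $v=1$. For the problem \eqref{eq:test}, this gives
$B=W(\Delta)-w(\Delta)$. For the pinned problem, \eqref{eq:scheme:b} implies $W=0$,
and we obtain $B=\dual{\Lambda'-\lambda'}{1}$. We claim that for both problems
\begin{equation}\label{eq:B}
  B=B_0\,\Delta^{p+1}+\cO(\Delta^{p+2})\qquad\text{with }B_0\ne0 .
\end{equation}
Let $\hat\Pi$ and $\hat J$ be the interpolation operators on $[0,1]$, and put
$\gamma_\Pi=\int_0^1(s^\tau-\hat\Pi s^\tau)\ds$. This number is not zero by the
maximality of $\tau$. Recall that $L=t^\kappa+\cO(\Delta^d)$.

In case~(a), we have $B=\int_I(\Pi t^\tau-t^\tau)\dt=-\gamma_\Pi\Delta^{\tau+1}$.

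In case~(b), the inequality $\sigma<\tau$ gives
$\int_I\Pi t^\sigma\dt=\int_It^\sigma\dt$. Hence
\[
  B=\int_It^\kappa(t^q-Jt^q)\dt+\cO(\Delta^{d+q+1})
   =\gamma\,\Delta^{\sigma+1}+\cO(\Delta^{\sigma+2}),
\]
where we used $d=\min\{r,\kappa+\nu\}\ge\kappa+1$.

In cases~(c) and~(d), we have $d=\kappa+\nu\le r-2$, and Lemma~\ref{lem:Y} applies.
In case~(c), it gives
\[
  B=-\gamma\,\Delta^{2d+1}\int_0^1s^\kappa\hat J(s^{\nu-1}\Theta)\ds
    +\cO(\Delta^{2d+2}).
\]
The polynomial $s^{\nu-1}\Theta$ has degree $q$, so
$\hat J(s^{\nu-1}\Theta)=s^{\nu-1}\Theta-n_r\omega$. Since $\kappa+\nu-1\le r-3$,
identity \eqref{eq:moments} shows that the integral equals $-n_r\gamma$. Thus
$B_0=\gamma^2n_r$.

In case~(d), we obtain
\[
  B=\gamma\,\Delta^{\tau-r+d+2}\int_0^1\hat\Pi(s^{\tau-r}\Theta)\ds
    +\cO(\Delta^{\tau-r+d+3}).
\]
The polynomial $s^{\tau-r}\Theta$ has degree $\tau$. Its integral vanishes by
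\eqref{eq:moments}, because $\tau-r\le\sigma-r-1=d-2\le r-4$. Thus
$B_0=-\gamma\gamma_\Pi n_r$. This proves \eqref{eq:B}. For the pinned problem,
\eqref{eq:B} is the lower bound for \eqref{eq:main:d}.

\emph{Step 2: the error at the grid points.} Consider \eqref{eq:test}, and fix $\cK$
and all constants for the time horizon $1$. By Lemma~\ref{lem:solve}, the local error
$E(b)$ is smooth in $(\Delta,\xi,a)$. By Proposition~\ref{prop:local} and Taylor
expansion in $\Delta$,
\[
  E(b)=\Delta^{p+1}\Gamma(\xi,a)+\cO(\Delta^{p+2})\qquad\text{uniformly on }\cK,
\]
with a smooth function $\Gamma$. Step~1 shows that $\Gamma(0,0)\neq0$.

Let $T\le1$ be small, and let $S_t$ be the flow of $\dot x=F(x,t)$ from time $t$ to
time $T$. Its derivative is $\id+\cO(T)$ near the origin. All points
$(X(T_\ell),T_\ell)$ lie within $\cO(T)$ of $(0,0)$, since $|\dot X|\le R$. With
$u_\ell$ as in the proof of Theorem~\ref{thm:main}, we have
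$S_{T_\ell}(u_\ell(T_\ell))=S_{T_{\ell-1}}(X(T_{\ell-1}))$. Telescoping and $h\le T$
give
\[
  X(T)-x(T)=\sum_{\ell=1}^N\big[S_{T_\ell}(X(T_\ell))-S_{T_\ell}(u_\ell(T_\ell))\big]
  =T\,h^p\big(\Gamma(0,0)+\cO(T)\big).
\]
For small $T$, this is the lower bound for \eqref{eq:main:b}. It also gives the bound
for \eqref{eq:main:a} when $p<d+1$.

\emph{Step 3: the uniform errors.} Let $\sigma\le2r-1$ and $\alpha=\beta=0$. Then
\eqref{eq:Y} gives $\norm{Y-y}\ge c\Delta^{d+1}$ on the first step. Next, add the
constraint $y=0$, whose exact multiplier is zero. Let $L''$ be the corresponding
discrete polynomial. Now $Y=0$, and the derivation of \eqref{eq:Yeq} applies with
$L''$ in place of $\dot Y$. Hence
\[
  L''(\Delta s)=\gamma\,\Delta^d\,\Theta'(s)+\cO(\Delta^{d+1}),
\]
which is the lower bound for \eqref{eq:main:c}.

If $\sigma=2r$, then $d=r$, and we use the problem $\dot y=t^r$,
$\dot z=t^r-\lambda$, $0=z$ with zero initial value. On $[0,\Delta]$, the distance of
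$y=t^{r+1}/(r+1)$ from $\cP_r$ is a positive multiple of $\Delta^{r+1}$. The distance
of $\lambda=t^r$ from $\cP_{r-1}$ is a positive multiple of $\Delta^r$. This
completes the proof.
\end{proof}

\begin{example}
For the standard scheme with equispaced or Gauss--Lobatto points and $r\ge3$,
case~(c) applies. The test problem is the same for all these $r$, namely
\[
  g=z+ty+yw,\qquad f=(t,1,0),
\]
with the constant solution $x=0$, $\lambda=1$. For $r=3$ and equispaced points, we
have $\gamma=-1/36$ and $\Theta(s)=60s^3-90s^2+30s$. The first step therefore produces
$W(\Delta)=\frac5{108}\Delta^3+\cO(\Delta^4)$.
\end{example}

\begin{remark}
Theorem~\ref{thm:sharp} also holds with a time-independent constraint. Replace $t$ in
$g$ by an additional state variable $\vartheta$, with right-hand side $1$ and initial
value $0$. Along the exact solution, we have $g_\vartheta=0$ and $\vartheta=t$. By
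Lemma~\ref{lem:stage}, the discrete $\vartheta$ differs from $t$ by
$\cO(\Delta^{d+1})$ on the first step. This changes \eqref{eq:Yeq} by
$\cO(\Delta^{d+2})\norm v$. It changes the integral containing $\alpha$ in $B$ by
$\cO(\Delta^{\sigma+d+1})$ in case~(b) and by $\cO(\Delta^{2d+3})$ in case~(c). These
terms are absorbed by the remainders in the proof.
\end{remark}

\subsection{A Barrier for Arbitrary Point Forces}
One might hope to avoid the order reduction by determining the coefficients
$\lambda_k$ differently. For the uniform error, this is impossible.

\begin{proposition}\label{prop:barrier}
Let $\sigma\le2r-1$, and consider \eqref{eq:test} with $\alpha=\beta=0$ on
$I=[0,\Delta]$, where $\Delta\le1$. Suppose that $X\in\cP_r(I;\R^3)$ and arbitrary
real numbers $\lambda_k$ satisfy
\[
  \int_I(\dot X-\Pi f)\cdot v\dt+\sum_{k\in\cS}\lambda_k\,G(s_k)\,v(s_k)=0
  \qquad\text{for all }v\in\cP_{r-1}(I;\R^3).
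\]
Then $\norm{X-x}\ge c\,\Delta^{\sigma-r+2}$, where $c>0$ depends only on $r$ and the
points.
\end{proposition}
\begin{proof}
We have $x=0$, $G=(t^\nu,1,0)$, and $\Pi f=f=t^\kappa G^\tp$. Write
$\omega=s^\nu v_1+v_2$ with $\deg v_1=r-1$ and $\deg v_2<\nu\le r$. The test function
\[
  v(t)=\big(v_1(t/\Delta),\ \Delta^\nu v_2(t/\Delta),\ 0\big)
\]
is bounded independently of $\Delta$ and satisfies $Gv=\Delta^\nu\omega(t/\Delta)$.
All point forces therefore drop out, and
$\int_I\dot X\cdot v\dt=\gamma\,\Delta^{\kappa+\nu+1}$. By the inverse inequality, the
left-hand side is at most $C\norm X$ in modulus.
\end{proof}

In particular, for $r\ge3$, no choice of point forces in the equispaced points
$s_0,\dots,s_r$ gives a uniform order above $4$.

%=============================================================================
\section{Conclusion}
%=============================================================================
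We have determined the exact convergence orders of variationally consistent cG
schemes for index-2 DAEs with general smooth constraints. They depend on the points
only through the orders $\sigma$ and $\tau$ of two quadrature rules. The original
scheme retains order $r+1$ only for Radau constraint points with $r\ge2$. With
$t_k=s_k$, it then has order $2r-1$ at the grid points. With equispaced or
Gauss--Lobatto points, it has order~2 for all $r\ge2$. One additional point force at
the left end of each step gives the orders $r+1$ and $2r$ for Gauss--Lobatto points,
without additional unknowns. Our analysis does not cover constraint points with
$c_r<1$ or the index-3 systems tested in~\cite[Sect.~4.3]{AH22}, and it does not
track the dependence of the constants on $r$ or on the stiffness of $f$.

\end{document}
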